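\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\RatCurves}{RatCurves}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\II}{\mathrm{II}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{Twisted polyvector fields of del Pezzo type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

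\begin{abstract}
We classify the polarized projective manifolds $(X,L)$ for which $\wedge^rT_X\otimes L^{1-r}$ has a nonzero section, where $r\geq 4$. Del Pezzo foliations give sections that are decomposable and integrable. We assume neither property, and we make no hypothesis on singularities. We also prove a vanishing theorem for other twists on Fano manifolds of Picard number one.

\medskip

\noindent{\bf Classification codes}: 14J45, 14M22, 37F75.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex projective manifold of dimension $n$, and let $L$ be an ample line bundle on $X$. If $\cF$ is a foliation of rank $r$ on $X$ with $-K_{\cF}\sim kL$, then the inclusion $T_{\cF}\subset T_X$ gives a nonzero twisted polyvector field
$$\theta\in H^0(X,\wedge^rT_X\otimes L^{-k}).$$
The sections obtained in this way are very special. They are decomposable at the general point, and the distribution that they define is integrable. It is natural to ask whether the classification of Fano foliations of large index depends on these two properties, or only on the existence of $\theta$.

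For $k=r$ the existence of $\theta$ is enough. This was conjectured by Beauville and proved by Araujo, Druel and Kov\'acs. Here and below, $Q^n$ is a smooth quadric of dimension $n$.

\begin{thm}[{\cite[Theorem 1.1]{ADK}}]
If $H^0(X,\wedge^rT_X\otimes L^{-r})\neq0$ for some $r\geq1$, then either $(X,L)\cong(\PP^n,\OO(1))$, or $r=n$ and $(X,L)\cong(Q^n,\OO(1))$.
\end{thm}

This theorem has been extended to tensor powers \cite{DP} and to exterior powers of ample vector bundles \cite{Gho}.

Foliations with $k=r-1$ are called del Pezzo foliations. Araujo and Druel \cite{AD13,AD16} studied those that are log canonical and locally free along a general leaf. Figueredo then dispensed with local freeness.

\begin{thm}[\cite{Fig}]\label{figueredo}
Suppose that $X$ carries a del Pezzo foliation of rank $3\leq r<n$ which is log canonical in the sense of McQuillan. Then either $X$ is $\PP^n$ or $Q^n$, or $r=3$ and $X$ is a projective bundle over a projective space.
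\end{thm}

These proofs rest on the geometry of the leaves: they are algebraic, they can be listed, and their closures have a common point. A general $\theta$ has no leaves, and it does not even define a distribution of rank $r$. We show that for $r\geq4$ a classification holds nevertheless.

\begin{thm}\label{main}
Let $r\geq4$, and let $\theta$ be a nonzero section of $\wedge^rT_X\otimes L^{1-r}$. Then one of the following holds.
\begin{enumerate}
\item There are an open subset $X_0\subset X$ with $\codim(X\setminus X_0)\geq2$ and a proper equidimensional morphism $\pi\colon X_0\to Y_0$ whose general fiber, polarized by $L$, is $(\PP^m,\OO(1))$ or $(Q^m,\OO(1))$ with $m\geq r$. Moreover, $\theta$ is tangent to the general fiber of $\pi$.
\item $r=n$ and $-K_X\sim(n-1)L$, that is, $(X,L)$ is a del Pezzo manifold.
\end{enumerate}
\end{thm}

Both kinds of fibrations in (1) occur over every projective manifold, and the statement is false for $r=3$ (Remark \ref{examples}). The second part of the next corollary is the case $r\geq4$ of Theorem \ref{figueredo}.

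\begin{cor}\label{corollary}
Let $4\leq r<n$.
\begin{enumerate}
\item If $\rho(X)=1$, then $H^0(X,\wedge^rT_X\otimes L^{1-r})\neq0$ if and only if $(X,L)$ is $(\PP^n,\OO(1))$ or $(Q^n,\OO(1))$.
\item If $X$ carries a log canonical del Pezzo foliation of rank $r$, then $X$ is $\PP^n$ or $Q^n$.
\end{enumerate}
\end{cor}

In Picard number one our argument uses no list of Fano manifolds, so it applies to other twists as well.

\begin{thm}\label{vanishing}
Let $X$ be a Fano manifold with $\Pic(X)=\mathbb{Z}L$, and write $-K_X\sim(n+1-c)L$. If $1\leq b<c$ and $2b+\min\{b^2,c\}<r<n$, then
$$H^0(X,\wedge^rT_X\otimes L^{b-r})=0.$$
\end{thm}

Thus a nonzero section of $\wedge^rT_X\otimes L^{b-r}$ with $(b+1)^2\leq r<n$ forces the coindex $c$ to be at most $b$. Taking $b=c-1\geq1$, we get $H^0(X,\Omega_X^q\otimes L^q)=0$ for $1\leq q\leq n+1-3c$. For weighted complete intersections, a vanishing of this kind \cite[Lemma 5.17]{ACM} is one of the inputs of \cite{Fig}.

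The proofs work with the cone of tangent directions to lines through a general point. Hwang and Mok \cite{HM} introduced the idea of restricting subsheaves of $T_X$ by applying Zak's theorem on tangencies to this cone. Zak's theorem requires the projectivized cone to be smooth, which may fail when $L$ is only ample. Our first ingredient is a substitute that holds in general (Proposition \ref{tangency}). It is proved with chains of two lines, in the spirit of \cite{HK}, and with a form of Mok's parallel transport along minimal rational curves \cite{Mok}. The second ingredient is that the derivative of the condition imposed by $\theta$ on the cone is a linear syzygy for the second fundamental form. Green's linear syzygy theorem \cite{Gre} then produces more tangencies than are allowed. For higher Picard number we use rationally connected quotients, as in \cite{ADK}.

We expect Theorem \ref{vanishing} to hold for all $2b<r<n$, which would be optimal (Remark \ref{examples}), but we do not prove this. In particular, Corollary \ref{corollary}(1) remains open for arbitrary sections when $r=3$.

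\section{General background}

In this section we fix notation and state the results that we use. They concern lines, cones, foliations and polarized varieties.

\begin{defi}
A \emph{line} is a rational curve in $X$ of $L$-degree one. A \emph{family of lines} is an irreducible component of $\RatCurves^n(X)$ whose members are lines and cover $X$. A morphism $f\colon\PP^1\to X$ is \emph{standard} if
$$f^*T_X\cong\OO(2)\oplus\OO(1)^{\oplus p}\oplus\OO^{\oplus(n-1-p)}$$
for some $p$. We then write $T_f^+$ for the subbundle $\OO(2)\oplus\OO(1)^{\oplus p}$, and $T_f^+(t)$ for its fiber at $t\in\PP^1$.
\end{defi}

\begin{rmk}[{\cite[II.3 and IV.2]{Kol}}]\label{lines}
There are finitely many families of lines, and they are proper. There is a dense open subset $X^\circ\subset X$ such that every line meeting $X^\circ$ is free, and so belongs to a family of lines. The general member of a family of lines, and more generally of a minimal dominating family of rational curves, is standard and avoids any given closed subset of codimension two.

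Given a family of lines, we denote by $H\subset\Hom(\PP^1,X)$ the open set of standard parametrizations of its members. It is smooth and irreducible, and its evaluation maps to $X$ are smooth. For $f\in H$ and $t\in\PP^1$, evaluation at $t$ identifies $H^0(f^*\Omega_X^1)$ with the annihilator of $T_f^+(t)$.
\end{rmk}

\begin{thm}[{\cite[Lemma 2.2]{ADK}, \cite[IV.3.13.3]{Kol}}]\label{quotient}
Given some families of lines, there are an open subset $X_0\subset X$ with $\codim(X\setminus X_0)\geq2$ and a proper equidimensional morphism $\pi\colon X_0\to Y_0$ whose fibers are the equivalence classes for the relation of being joined by a chain of these lines. Every curve in a fiber is numerically equivalent in $X$ to a linear combination of these lines.
\end{thm}

We call $\pi$ the quotient by these families. Its general fiber $F$ is smooth and rationally connected. Hence $F$ has no nonzero holomorphic forms of positive degree, and numerically trivial line bundles on $F$ are trivial. If $\rho(X)=1$, then $Y_0$ is a point, since a divisor pulled back from $Y_0$ misses $F$.

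\begin{defi}
Fix a family of lines and a general point $x\in X$. Put $H_x=\{f\in H: f(0)=x\}$, and define $\tau\colon H_x\to T_xX$ by $\tau(f)=f'(0)$. A \emph{cone of lines} at $x$ is the closure $C$ of the image of an irreducible component of $H_x$.
\end{defi}

The tangent space of $H_x$ at $f$ consists of the sections of $f^*T_X$ that vanish at $0$, and $d\tau$ takes their derivative at $0$. So $d\tau$ has image $T_f^+(0)$. Hence $\dim C=p+1$, and $T_f^+(0)$ is the tangent space of $C$ at $f'(0)$ for general $f$.

\begin{defi}
Let $C$ be an irreducible closed cone in a vector space $V$. For a smooth point $v\in C$, let $T_v\subset V$ be the tangent space and $N_v\subset V^*$ its annihilator. For $\alpha\in N_v$, let $\II_\alpha$ be the Hessian of the function $\alpha|_C$ at its critical point $v$. It is a symmetric form on $T_v$, whose kernel we denote by $G_{v,\alpha}$.

We say that $C$ has \emph{property} (T) if, for general $(v,w)\in C\times C$ and every $j\geq1$, the set
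$$\{\alpha\in N_v:\ \alpha(w)\neq0,\ \dim(G_{v,\alpha}\cap T_w)\geq j\}$$
has codimension at least $j$ in $N_v$. This property is unchanged if $V$ is replaced by the span of $C$.
\end{defi}

Let $\cN=\{(v,\alpha):\alpha\in N_v\}$ be the conormal bundle of the smooth locus of $C$. Its tangent vectors at $(v,\alpha)$ are the pairs $(u,\dot\alpha)\in T_v\oplus V^*$ such that
\begin{equation}\label{weingarten}
\dot\alpha|_{T_v}=-\II_\alpha(u,\cdot).
\end{equation}
In particular, $G_{v,\alpha}$ is the kernel of the differential of $\cN\to V^*$.

\begin{defi}
The \emph{order} of a nonzero $\theta\in\wedge^rV$ at a smooth point $v\in C$ is the largest $e$ such that $\iota_{\alpha_1}\cdots\iota_{\alpha_e}\theta\neq0$ for some $\alpha_i\in N_v$. Here $\iota_\alpha$ denotes contraction. The order \emph{along} $C$ is the maximum over all smooth points. It is attained at the general point.
\end{defi}

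\begin{rmk}\label{contraction}
Contraction does not increase orders, and it preserves $\wedge^\bullet W$ for every subspace $W\subset V$. If $\theta$ has order $e$ at $v$, then its contractions by $e$ elements of $N_v$ lie in $\wedge^{r-e}T_v$. Consequently, if $\theta$ has order at most $e_i$ at $w_i$, then some nonzero iterated contraction of $\theta$ lies in $\wedge^s(\bigcap_iT_{w_i})$, with $s\geq r-\sum e_i$. The points $w_i$ may belong to different cones.
\end{rmk}

We use Green's linear syzygy theorem in the following form. We write $\mathbf{P}(A)$ for the space of one-dimensional subspaces of $A$.

\begin{thm}[{\cite{Gre}, \cite[Theorem 7.1]{Eis}}]\label{green}
Let $\mu\colon K\otimes A\to B$ be a linear map of finite-dimensional vector spaces, with $A\neq0$. If the Koszul map $\wedge^aK\otimes A\to\wedge^{a-1}K\otimes B$ is not injective, then
$$a\leq\dim\{([\alpha],t)\in\mathbf{P}(A)\times K:\ \mu(t\otimes\alpha)=0\}.$$
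\end{thm}

Apart from the theorem of Kobayashi and Ochiai, the remaining results are needed only when $\rho(X)>1$. Slopes are taken with respect to a movable curve class. Maximal and minimal slopes are additive under tensor products \cite[Theorem 4.2]{GKP}.

\begin{thm}\label{foliations}
Let $Y$ be a projective manifold.
\begin{enumerate}
\item If the maximal destabilizing subsheaf of $T_Y$ has positive slope, then it is an algebraically integrable foliation \textup{(\cite{CP}; see \cite[Section 2.3]{AD19})}.
\item Let $\cG$ be an algebraically integrable foliation on $Y$, let $\hat G$ be a resolution of the closure of a general leaf, and let $A$ be an ample $\QQ$-divisor on $Y$. If $K_{\hat G}+A|_{\hat G}$ is pseudo-effective, then so is $K_{\cG}+A$ \textup{(\cite[Section 3]{CP}, applied to a general boundary $\QQ$-linearly equivalent to $A$; see also \cite[Lemma 2.14]{AD19})}.
\item Let $\cF$ be a foliation of rank $r\geq2$ on $Y\not\cong\PP^{\dim Y}$. If $-K_{\cF}\sim(r-1)A+E$ with $A$ an ample divisor and $E$ effective, then $\cF$ is algebraically integrable \textup{\cite[Theorem 1.5]{AD19}}.
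\item Let $P$ be the normalization of the closure of a general leaf of an algebraically integrable foliation $\cF$ on $Y$. Then $K_{\cF}|_P\sim_{\QQ}K_P+\Delta$, where $\Delta$ is effective and its support contains the singular locus of $P$ \textup{\cite[Lemma 2.12]{AD19}}.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Theorem 1.1]{JLR}}]\label{bend}
Let $G$ be a projective manifold, $A$ a nef $\QQ$-divisor on $G$, and $B\subset G$ an irreducible curve with $K_G\cdot B<0$. Through every point of $B$ there is a rational curve $R$ with
$$A\cdot R\leq(\dim G+1)\frac{A\cdot B}{-K_G\cdot B}.$$
\end{thm}

\begin{thm}\label{polarized}
Let $P$ be a normal projective variety of dimension $m$, and let $L$ be an ample line bundle on $P$.
\begin{enumerate}
\item If $P$ is smooth and $-K_P\sim kL$, then $k\leq m+1$. Moreover, $(P,L)$ is $(\PP^m,\OO(1))$ if $k=m+1$, and $(Q^m,\OO(1))$ if $k=m$ \textup{\cite{KO}}.
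\item If $P$ is smooth, $m\geq4$ and $-K_P\equiv(m-1)L$, then $\rho(P)=1$ or $P\cong\PP^2\times\PP^2$ \textup{\cite{Fuj}}.
\item If $(K_P+(m-1)L)\cdot L^{m-1}<0$, then $L$ embeds $P$ as a variety of minimal degree \textup{(\cite{Hor}, \cite[Corollary 6.1]{And}, \cite{Fuj})}. In particular, either $\rho(P)=1$ or $P$ is a $\PP^{m-1}$-bundle over $\PP^1$.
\item If $P\to Y$ is an equidimensional morphism onto a normal variety with general fiber $(\PP^e,\OO(1))$, then $(P,L)\cong(\PP_Y(\cE),\OO(1))$ for a vector bundle $\cE$ \textup{\cite[Proposition 4.10]{AD14}}.
\end{enumerate}
\end{thm}

\section{Statement and proof of results}

We first translate the existence of $\theta$ into a condition on the cones of lines. Next we show that these cones have property (T), and deduce a bound for their codimension. This proves Theorem \ref{vanishing}. Finally we study the quotient by lines and prove Theorem \ref{main}.

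\begin{lem}\label{order}
Let $\theta$ be a nonzero section of $\wedge^rT_X\otimes L^{-k}$, where $k=r-b$, $b\geq1$ and $r\geq2b+2$. Then $X$ has a family of lines, and every such family satisfies $k\leq p+2$. If $k\leq p+1$, then for general $x$ the polyvector $\theta_x$ has order at most $b$ along every cone of lines of this family at $x$.
\end{lem}

\begin{proof}
Since $\Omega_X^1$ is not generically nef, $X$ is uniruled \cite[Corollary 8.6]{Miy}. Let $f$ be a general member of a minimal dominating family. The summands of $\wedge^rf^*T_X$ have degree at most $r+1<2k$, and $f^*\theta\neq0$. So $f$ is a line. For any family of lines, the summands of $\wedge^\bullet f^*T_X$ have degree at most $p+2$, whence $k\leq p+2$.

Suppose that $j=p+1-k\geq0$. Let $v=f'(0)$ be a general point of a cone of lines $C$, and let $t_1,\dots,t_j\in T_v$. Then $v\wedge t_1\wedge\dots\wedge t_j$ is the value at $0$ of a section of $\wedge^{j+1}f^*T_X\otimes\OO(-j-2)$. Its product with $f^*\theta$ is a section of $\wedge^\bullet f^*T_X\otimes\OO(-p-3)$, so it is zero. This says that the $\wedge^\bullet T_xX$-valued $j$-form $\theta_x\wedge v\wedge(dv)^j$ vanishes on the smooth locus of $C$. So does its exterior derivative $\theta_x\wedge(dv)^{j+1}$, that is,
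$$\theta_x\wedge\big(\wedge^{j+1}T_v\big)=0.$$
Expand $\theta_x$ in a basis of $T_xX$ that contains a basis of $T_v$. Each monomial that occurs omits at most $j$ of the $p+1$ basis vectors of $T_v$. It therefore has at least $k$ factors in $T_v$, and at most $b$ other factors.
\end{proof}

Fix a family of lines. Let $\tilde H$ be the preimage of $H$ in $\Hom(\PP^1,T^*X)$. Its points are the pairs $(f,\alpha)$ with $f\in H$ and $\alpha\in H^0(f^*\Omega_X^1)$. Since $h^0(f^*\Omega^1_X)$ is constant, $\tilde H$ is a vector bundle over $H$. Consider the space of chains
$$\mathcal{C}=\{(f,\alpha,g)\in\tilde H\times H:\ f(0)=g(0),\ f(\infty)\in X^\circ,\ \langle\alpha(0),g'(0)\rangle\neq0\}.$$
It is an open subset of a vector bundle over $H\times_XH$, so it is smooth and equidimensional. Define
$$\Psi\colon\mathcal{C}\to T^*X\times X,\qquad\Psi(f,\alpha,g)=(\alpha(\infty),g(\infty)).$$
The torus $\mathbb{G}_m^2$ acts freely on $\mathcal{C}$ by rescaling the parameters of the two lines, and it preserves $\Psi$.

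\begin{lem}\label{rigidity}
Every nonempty fiber of $\Psi$ has dimension $2$.
\end{lem}

\begin{proof}
It is enough to show that a smooth connected curve $B^\circ$ mapping to a fiber of $\Psi$ maps into one orbit. Let $B$ be its smooth completion. The maps $f$ and $g$ extend to morphisms $e_i\colon S_i\to X$, $i=1,2$, from $\PP^1$-bundles $S_i\to B$. Indeed, after resolving $B\times\PP^1\dashrightarrow X$, each fiber has exactly one component of positive $L$-degree. This component has multiplicity one, so the others can be blown down.

Let $\sigma_i,\sigma_i'\subset S_i$ be the sections given by $0$ and $\infty$. Then $e_i$ contracts $\sigma_i'$, and $e_1|_{\sigma_1}$ and $e_2|_{\sigma_2}$ define the same map $h\colon B\to X$. Put $L_i=e_i^*L$. The differences of $L_i$, $\sigma_i$ and $\sigma_i'$ are numerically multiples of a fiber. Since $L_i\cdot\sigma_i'=0$, this gives
$$L_i^2=\deg h^*L-\sigma_i\cdot\sigma_i',\qquad\sigma_i^2=\deg h^*L+\sigma_i\cdot\sigma_i'.$$
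Hence
\begin{equation}\label{ruled}
0\leq L_i^2\leq\deg h^*L\leq\sigma_2^2\qquad(i=1,2).
\end{equation}

The forms $\alpha$ define a rational section of $e_1^*\Omega_X^1$ which is regular over $B^\circ$ and constant along $\sigma_1'$. Suppose that it has a pole along a fiber $\Phi$. Its leading coefficient is then a nonzero section of $e_1^*\Omega^1_X|_\Phi$ that vanishes at $\Phi\cap\sigma_1'$. This is impossible, because $e_1|_\Phi$ is a line meeting $X^\circ$ and so is free. Thus $\alpha$ is regular on $S_1$.

Restricting to $\sigma_1$, we get a section of $h^*\Omega_X^1$. Its image in $\Omega^1_{S_2/B}|_{\sigma_2}$ is nonzero, because $\langle\alpha(0),g'(0)\rangle\neq0$. This line bundle has degree $-\sigma_2^2$, so $\sigma_2^2\leq0$. By \eqref{ruled}, the map $h$ is constant and each $e_i(S_i)$ is a curve. So the two lines and their marked points do not move, and only the parametrizations are rescaled. As $\alpha$ is determined by $f$ and $\alpha(\infty)$, the lemma follows.
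\end{proof}

\begin{prop}\label{tangency}
Every cone of lines at a general point of $X$ has property \textup{(T)}.
\end{prop}

\begin{proof}
Let $S\subset\mathcal{C}$ be an irreducible subvariety on which $\dim\ker d\Psi\geq2+j$. By Lemma \ref{rigidity} and generic smoothness,
$$\dim S-2\leq\dim\Psi(S)\leq\dim\mathcal{C}-2-j.$$
So the locus where $\dim\ker d\Psi\geq2+j$ has codimension at least $j$ in $\mathcal{C}$. The same then holds in the fiber of $\mathcal{C}$ over a general point $(f,g)$ of any component of $H\times_XH$. Put $x=f(0)$, $v=f'(0)$ and $w=g'(0)$. It remains to show that, at every point $(f,\alpha,g)$ of this fiber,
\begin{equation}\label{kernel}
\dim\ker d\Psi\geq2+\dim(G_{v,\alpha(0)}\cap T_w).
\end{equation}

Let $\mathcal{V}$ be the pullback of the tangent bundle of $T^*X$ by $(f,\alpha)\colon\PP^1\to T^*X$. Then $H^0(\mathcal{V})$ is the tangent space of $\tilde H$. Write $s\mapsto\bar s$ for the projection $\mathcal{V}\to f^*T_X$. Let $G\subset T_xX$ be the image of $H^0(\mathcal{V}\otimes\OO(-1))$ under projection and evaluation at $0$. We describe $G$ in two ways.

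First view $\OO(-1)$ as the ideal sheaf of $0$. Then $G$ consists of the vectors $d\tau(\bar s)$, where $s$ is a tangent vector to $\tilde H|_{H_x}$ along which $\alpha(0)\in T_x^*X$ is stationary. Near $f$, the map $\tau$ is a submersion onto the cone of lines, and $\tilde H|_{H_x}$ is the pullback of $\cN$. By \eqref{weingarten}, $G=G_{v,\alpha(0)}$.

Now view $\OO(-1)$ as the ideal sheaf of $\infty$. Then $G$ consists of the vectors $\bar s(0)$ with $s\in H^0(\mathcal{V})$ and $s(\infty)=0$. On the other hand,
$$\ker d\Psi=\{(s,s_2)\in H^0(\mathcal{V})\oplus H^0(g^*T_X):\ s(\infty)=0,\ s_2(\infty)=0,\ \bar s(0)=s_2(0)\}.$$
So evaluation at $0$ maps $\ker d\Psi$ onto $G\cap T_g^+(0)=G\cap T_w$. It kills the tangent plane to the orbit of $\mathbb{G}_m^2$. This proves \eqref{kernel}.
\end{proof}

Lemma \ref{rigidity} also determines the span of the cones of lines.

\begin{prop}\label{span}
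In the situation of Lemma \ref{order}, fix a family of lines with $k\leq p+1$. Let $F$ be the fiber of its quotient through a general point $x$. Then every cone of lines at $x$ spans $T_xF$. Moreover, $\rho(F)=1$ and $-K_F\sim(p+2)L|_F$.
\end{prop}

\begin{proof}
By Lemma \ref{order}, Remark \ref{contraction} and the inequality $r>2b$, we have
\begin{equation}\label{meet}
T_f^+(0)\cap T_g^+(0)\neq0
\end{equation}
for general $(f,g)$ in each component of $H\times_XH$. By semicontinuity this holds on all of $H\times_XH$.

Let $C$ be a cone of lines at $x$, and let $H'$ be the corresponding component of $\{f\in H:f(\infty)=x\}$. Let $\xi\in T_x^*X$ vanish on $C$. For each $f\in H'$, the covector $\xi$ annihilates $T_f^+(\infty)$, so it extends to a section $\alpha_f$ of $f^*\Omega_X^1$. Consider the smooth scheme
$$\mathcal{D}=\{(f,g)\in H'\times H: f(0)=g(0)\}$$
and the map $\phi\colon\mathcal{D}\to X$ given by $g(\infty)$. Evaluation at $0$ maps $\ker d\phi$ onto $T_f^+(0)\cap T_g^+(0)$, and it kills the tangent plane to the orbit. By \eqref{meet}, the general fibers of $\phi$ on every component of $\mathcal{D}$ have dimension at least $3$. On the open subset where $\langle\alpha_f(0),g'(0)\rangle\neq0$, the fibers of $\phi$ embed in fibers of $\Psi$. By Lemma \ref{rigidity}, this open subset is empty. Reparametrizing $f$, we see that for $t\neq\infty$ the covector $\alpha_f(t)$ annihilates $g'(0)$ for every $g\in H$ with $g(0)=f(t)$.

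Let $\cU\subset T_X$ be the saturated subsheaf whose general fiber is the span of all the cones of lines. It is a subbundle along a general $f\in H'$, and we have just shown that $\alpha_f$ annihilates $f^*\cU$. Evaluating at $\infty$, we find that $\xi$ annihilates $\cU_x$. Hence $C$ spans $\cU_x$. Moreover, the subbundle $f^*(T_X/\cU)^*$ of $f^*\Omega_X^1$ is generated at $\infty$ by global sections. Since $f^*T_X$ is nef, this subbundle has degree zero. By Theorem \ref{quotient}, $\det\cU|_F\cong\OO_F(-K_F)$. As $\cU$ is tangent to $F$, we obtain a nonzero holomorphic form on $F$ of degree $\dim F-\rk\cU$. So $\rk\cU=\dim F$, and $C$ spans $T_xF$.

The members of $H'$ belong to one family of lines on $F$. The fiber through $x$ of the quotient of $F$ by this family has tangent space containing $C$, so it is all of $F$. By Theorem \ref{quotient}, $\rho(F)=1$. Finally, $K_F+(p+2)L|_F$ has degree zero on a line, so it is trivial.
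\end{proof}

The next two statements concern only cones in a vector space. For a smooth point $v\in C$ and subspaces $A\subset N_v$ and $W\subset V$, put
$$R(A,W)=\{([\alpha],t)\in\mathbf{P}(A)\times W:\ t\in G_{v,\alpha}\}.$$

\begin{lem}\label{syzygy}
Let $C\subset V$ be an irreducible cone of codimension $c$, and let $W\subset V$ be a subspace. Let $0\neq\theta\in\wedge^sW$ have order at most $b$ along $C$, where $b<c$. Then, for general $v\in C$ and a general subspace $A\subset N_v$ of dimension $b+1$,
$$s\leq b+\dim R(A,W).$$
\end{lem}

\begin{proof}
Let $e\leq b$ be the order of $\theta$ along $C$, and put $K=T_v\cap W$. Choose general $\alpha_0,\dots,\alpha_e\in A$. The contractions
$$\theta_i=\iota_{\alpha_0}\cdots\widehat{\iota_{\alpha_i}}\cdots\iota_{\alpha_e}\theta$$
are nonzero and lie in $\wedge^{s-e}K$. Extend the $\alpha_i$ to local sections of $\cN$. Then $\iota_{\alpha_0}\cdots\iota_{\alpha_e}\theta$ vanishes identically. Differentiating along $u\in T_v$ and using \eqref{weingarten}, we get
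$$\sum_i(-1)^i\,\iota_{\II_{\alpha_i}(u,\cdot)}\theta_i=0.$$
Thus $\sum_i(-1)^i\theta_i\otimes\alpha_i$ is a nonzero element of the kernel of the Koszul map associated with
$$K\otimes A\to T_v^*,\qquad t\otimes\alpha\mapsto\II_\alpha(t,\cdot).$$
Theorem \ref{green} gives $s-e\leq\dim R(A,W)$.
\end{proof}

\begin{prop}\label{local}
Let $C\subset V$ be an irreducible cone of codimension $c\geq1$ that spans $V$ and has property \textup{(T)}.
\begin{enumerate}
\item The tangent spaces $T_v$ have no common nonzero vector.
\item If $0\neq\theta\in\wedge^rV$ has order at most $b$ along $C$, where $1\leq b<c$, then $r\leq2b+\min\{b^2,c\}$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $C$ spans $V$, we have $\alpha(w)\neq0$ for general $((v,\alpha),w)\in\cN\times C$. For such a point, (T) gives
\begin{equation}\label{generic}
G_{v,\alpha}\cap T_w=0.
\end{equation}
If $t$ lies in every $T_v$, then $\alpha(t)$ vanishes identically on $\cN$. By \eqref{weingarten}, $t$ lies in every $G_{v,\alpha}$, so $t=0$ by \eqref{generic}. This proves (1).

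Call a smooth point $w\in C$ \emph{good} if the condition in (T) holds at $(v,w)$ for general $v$. The good points contain a dense open subset of $C$. Let $w$ be good, let $v$ be general, and let $A\subset N_v$ be a general subspace of dimension $b+1$. Inside $\{\alpha(w)\neq0\}\subset\mathbf{P}(A)$, the locus where $\dim(G_{v,\alpha}\cap T_w)\geq j$ has dimension at most $b-j$. Therefore
\begin{equation}\label{bound}
\dim\big(R(A,T_w)\cap\{\alpha(w)\neq0\}\big)\leq b.
\end{equation}
In each of the three steps below we first choose finitely many good points, and then take $v$ and $A$ general.

\emph{Step 1: $r\leq2b+c$.} Choose good points that span $V$. Since $T_w$ has codimension $c$, the bound \eqref{bound} for these points gives $\dim R(A,V)\leq b+c$. Now apply Lemma \ref{syzygy} with $W=V$.

It remains to prove that $r\leq2b+b^2$. Let $d$ be the dimension of $G_{v,\alpha}$ for general $(v,\alpha)\in\cN$.

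\emph{Step 2: the case $d>b$.} Let $(w,\gamma)\in\cN$ be general. By (1), the spaces $N_v$ span $V^*$, so $\iota_\gamma\theta\neq0$. By generic smoothness, the set $Z$ of smooth points $w'\in C$ with $\gamma\in N_{w'}$ is smooth at $w$, with tangent space $G_{w,\gamma}$. Its points near $w$ are good, and their span contains $G_{w,\gamma}$. By \eqref{generic}, the space $G_{w,\gamma}$ injects into $V/T_v$ for general $v$. So there are good points $w_0,\dots,w_b\in Z$ that are linearly independent modulo $T_v$ for general $v$.

Since $\gamma\in N_{w_i}$, the polyvector $\iota_\gamma\theta$ has order at most $b-1$ at each $w_i$. Put $W=\bigcap T_{w_i}$. By Remark \ref{contraction}, there is a nonzero element of $\wedge^sW$ of order at most $b$ along $C$, where
$$s\geq r-1-(b+1)(b-1)=r-b^2.$$
No nonzero element of a general $A$ vanishes at all the $w_i$. Hence $\dim R(A,W)\leq b$ by \eqref{bound}, and Lemma \ref{syzygy} gives $s\leq2b$.

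\emph{Step 3: the case $d\leq b$.} Let $(v_0,\alpha_0)\in\cN$ be general. The closure of the image of $C$ in $\mathbf{P}(V/T_{v_0})\cong\PP^{c-1}$ is irreducible and nondegenerate, and $c\geq2$. So its general hyperplane section spans the hyperplane. As $b\leq c-1$, we can choose good points $w_1,\dots,w_b\in\ker\alpha_0$ that are independent modulo $T_{v_0}$. For $v$ near $v_0$, the spaces
$$N_v'=\{\alpha\in N_v:\alpha(w_1)=\dots=\alpha(w_b)=0\}$$
form a vector bundle of rank $c-b$ that contains $(v_0,\alpha_0)$. By semicontinuity, $\dim G_{v,\alpha}=d$ for general $v$ and general $\alpha\in N_v'$.

Put $W=\bigcap T_{w_i}$. A general $\mathbf{P}(A)$ meets $\mathbf{P}(N_v')$ in a single general point. The fiber of $R(A,W)$ over this point has dimension at most $d\leq b$. Together with \eqref{bound}, this gives $\dim R(A,W)\leq b$. Remark \ref{contraction} provides a nonzero element of $\wedge^sW$ of order at most $b$ along $C$, with $s\geq r-b^2$. Lemma \ref{syzygy} again gives $s\leq2b$.
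\end{proof}

We can now settle the case of Picard number one.

\begin{proof}[Proof of Theorem \ref{vanishing}]
Suppose that $\theta$ is a nonzero section, and put $k=r-b$. Since $r\geq2b+2$, Lemma \ref{order} gives a family of lines, with $k\leq p+2=n+1-c$. If $k=p+2$, then $\theta$ is a nonzero holomorphic form of degree $n-r>0$, which is impossible. So $k\leq p+1$, and $\theta_x$ has order at most $b$ along a cone of lines $C$ at a general point $x$. This cone has codimension $n-p-1=c$. It spans $T_xX$ by Proposition \ref{span}, and it has property (T) by Proposition \ref{tangency}. This contradicts Proposition \ref{local}.
\end{proof}

For higher Picard number we need to bound the positivity of the tangent bundle of the base of a quotient.

\begin{lem}\label{slope}
Let $Y$ be a projective manifold, and let $\beta$ be a movable curve class on $Y$. Let $M$ be a nef $\QQ$-divisor such that $M\cdot R\geq1$ for every rational curve $R$ meeting a given dense open subset. If the maximal destabilizing subsheaf $\cG\subset T_Y$ has rank $g$ and positive slope, then
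$$\mu_\beta^{\max}(T_Y)\leq\Big(1+\frac1g\Big)M\cdot\beta.$$
\end{lem}

\begin{proof}
By Theorem \ref{foliations}(1), $\cG$ is an algebraically integrable foliation. If the inequality fails, then $(K_{\cG}+A)\cdot\beta<0$, where $A$ is the sum of $(g+1)M$ and a small ample $\QQ$-divisor. By Theorem \ref{foliations}(2), $K_{\hat G}+A|_{\hat G}$ is not pseudo-effective. By \cite{BDPP}, it has negative degree on a covering family of curves in $\hat G$. Theorem \ref{bend} then gives a rational curve $R$ through a general point with $A\cdot R<g+1$. This contradicts $M\cdot R\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $k=r-1\geq3$. By Lemma \ref{order} with $b=1$, families of lines exist, and they all satisfy $k\leq p+2$.

Suppose first that some family has $k\leq p+1$. Let $\pi$ be its quotient, let $F$ be the fiber through a general point $x$, and put $m=\dim F$. By Propositions \ref{tangency} and \ref{span}, a cone of lines $C$ at $x$ has property (T) and spans $T_xF$. If $c$ is its codimension in $T_xF$, then $-K_F\sim(m+1-c)L|_F$. The order of $\theta_x$ along $C$ is at most one.

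If $\theta_x\in\wedge^rT_xF$, then $m\geq r$, and Proposition \ref{local}(2) gives $c\leq1$ because $r\geq4$. By Theorem \ref{polarized}(1), we are in case (1) of the theorem. Otherwise $\iota_\xi\theta_x\neq0$ for some $\xi$ conormal to $F$. This contraction lies in $\wedge^kT_v$ for every smooth point $v\in C$. By Proposition \ref{local}(1) we have $c=0$, which leads to the following case.
\begin{enumerate}
\item[(a)] $(F,L|_F)\cong(\PP^m,\OO(1))$ with $m\geq k$, and $\theta_x$ has order exactly one along the linear space $T_xF$.
\end{enumerate}

Suppose next that every family of lines has $k=p+2$. Let $\pi$ be the quotient by all of them, with general fiber $F$ of dimension $m$. By Theorem \ref{quotient}, $-K_F\sim kL|_F$. View $\theta$ as a section of $\Omega_X^{n-r}(-K_X-kL)$. Its restriction to $F$ is a section of $\Omega_X^{n-r}|_F$. The conormal bundle $N_F^*$ is trivial, and $F$ has no nonzero forms of positive degree. So this restriction is a constant section of $\wedge^{n-r}N_F^*$. In other words, $m\leq r$, and $\theta$ is the product of a generator of $\det T_F\otimes L^{-k}$ and an $(r-m)$-vector on the base. By Theorem \ref{polarized}(1), there are three more cases.
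\begin{enumerate}
\item[(b)] $m=r-2$ and $(F,L|_F)\cong(\PP^{k-1},\OO(1))$.
\item[(c)] $m=r-1$ and $(F,L|_F)\cong(Q^k,\OO(1))$.
\item[(d)] $m=r$.
\end{enumerate}
We show that (a), (b) and (c) do not occur, and that (d) gives case (2) of the theorem.

\emph{Cases} (a) \emph{and} (b). Here $\dim Y_0>0$. Apply Theorem \ref{polarized}(4) to the normalized family of cycles over the normalized closure of $Y_0$ in the Chow variety, and then resolve the base. We obtain a projective manifold $Y$, a bundle $\varphi\colon\PP(\cE)\to Y$, and a birational morphism $\nu\colon\PP(\cE)\to X$ with $\nu^*L=\OO(1)$. The map $\nu$ is an isomorphism near the general fiber of $\varphi$. Since $X$ is smooth, the exceptional locus of $\nu$ is $\varphi^{-1}(D)$ for a divisor $D\subset Y$. The bundle $\cE$ is nef. It is ample on every complete curve disjoint from $D$. It is also ample on every rational curve not contained in $D$, since $\nu$ contracts no section over such a curve.

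Lift a general complete intersection curve of $X$ to $\PP(\cE)$, and let $\beta$ be the class of its pushforward to $Y$. This class is movable and $D\cdot\beta=0$. These curves avoid any given subset of codimension two in $Y$. Hence $\mu_\beta^{\min}(\cE)>0$, and the slopes of $\cE$ and $T_Y$ are unchanged if we replace $Y$ by a higher smooth birational model.

In case (a), we may therefore assume that $\cE$ has a locally free quotient $\mathcal{Q}$ of slope $\mu_\beta^{\min}(\cE)$. Then $M=c_1(\mathcal{Q})/\rk\mathcal{Q}$ satisfies the hypotheses of Lemma \ref{slope}. Outside $\varphi^{-1}(D)$, the section $\theta$ induces a nonzero section of
$$\wedge^kT_{\PP(\cE)/Y}\otimes\OO(-k)\otimes\varphi^*T_Y.$$
By the Euler sequence, $\varphi_*(\wedge^kT_{\PP(\cE)/Y}\otimes\OO(-k))=\wedge^k\cE^*$. So there is a nonzero map $\wedge^k\cE\to T_Y(lD)$ for some $l$. By Lemma \ref{slope},
$$0<k\,M\cdot\beta\leq\mu_\beta^{\max}(T_Y)\leq2\,M\cdot\beta.$$
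This contradicts $k\geq3$.

In case (b), $\cE$ has rank $k$, and $\theta$ gives a nonzero map $\det\cE\to(\wedge^2T_Y)(lD)$. Let $R$ be a rational curve through a general point of $Y$. The pullback of $\cE$ to its normalization is not $\OO(1)^{\oplus k}$. Otherwise there would be a line that meets $X^\circ\cap X_0$ and is not contracted by $\pi$, although $\pi$ is the quotient by all families of lines. Hence $c_1(\cE)\cdot R\geq k+1\geq4$. Lemma \ref{slope}, applied to $M=c_1(\cE)/4$, gives
$$0<4\,M\cdot\beta\leq\mu_\beta^{\max}(\wedge^2T_Y)\leq2\mu_\beta^{\max}(T_Y)\leq2\Big(1+\frac1g\Big)M\cdot\beta.$$
So $g=1$, and the last three inequalities are equalities. But if $g=1$, then $\wedge^2T_Y$ is, in codimension one, an extension of $\wedge^2(T_Y/\cG)$ by $\cG\otimes(T_Y/\cG)$. Both have maximal slope less than $2\mu_\beta^{\max}(T_Y)$, a contradiction.

\emph{Case} (c). The section $\theta$ defines a foliation by curves on $Y_0$. Its pullback $\cF$ to $X$ has rank $r$, and $\theta$ is a section of $\det T_{\cF}\otimes L^{-k}$. So $-K_{\cF}\sim(r-1)L+E$ with $E$ effective. As $\dim Y_0>0$, we have $X\not\cong\PP^n$, and $\cF$ is algebraically integrable by Theorem \ref{foliations}(3). With $P$ and $\Delta$ as in Theorem \ref{foliations}(4), where $P=X$ and $\Delta=0$ if $r=n$, we have
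$$K_P+(r-1)L|_P\sim_{\QQ}-\Delta-E|_P.$$
The map $\pi$ induces a rational map from $P$ to a curve which is a proper morphism over an open subset of the curve. It is therefore a morphism, with general fiber $Q^{r-1}$. If $\Delta+E|_P=0$, then $P$ is smooth, and this contradicts Theorem \ref{polarized}(2). Otherwise $P$ is a $\PP^{r-1}$-bundle over $\PP^1$ by Theorem \ref{polarized}(3). Every morphism from such a bundle to a curve contracts the fibers $\PP^{r-1}$, so its general fiber is not $Q^{r-1}$. This is again a contradiction.

\emph{Case} (d). Let $\cF$ be the foliation defined by $\pi$. As above, $-K_{\cF}\sim kL+E$ with $E$ effective. Suppose that $\dim Y_0>0$, and let $D'\subset X$ be the closure of the preimage of a prime divisor of $Y_0$. For small rational $\varepsilon>0$, the divisor $A=kL-\varepsilon D'$ is ample, and $K_F+A|_F\sim_{\QQ}0$. By Theorem \ref{foliations}(2), the divisor $K_{\cF}+A\sim_{\QQ}-E-\varepsilon D'$ is pseudo-effective, which is absurd. So $X=F$, $r=n$ and $-K_X\sim(n-1)L$.
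\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary}]
Since $r<n$, only case (1) of Theorem \ref{main} can occur. If $\rho(X)=1$, then $Y_0$ is a point. Conversely, put $q=n-r$. The bundle $\wedge^rT_X\otimes L^{1-r}$ is $\Omega^q(q+2)$ on $\PP^n$ and $\Omega^q(q+1)$ on $Q^n$. Both are globally generated, and (1) follows.

For (2), we may assume that $X\not\cong\PP^n$, so the foliation is algebraically integrable by Theorem \ref{foliations}(3). The closures of the general leaves of a log canonical algebraically integrable Fano foliation have a common point (\cite[Proposition 3.11]{AD13} and \cite[Proposition 3.14]{AD16}). By Theorem \ref{main}, these closures lie in fibers of $\pi$. Hence $Y_0$ is a point.
\end{proof}

We end with the examples announced in the introduction.

\begin{rmk}\label{examples}
(1) Let $A$ be an ample line bundle on any projective manifold $Y$. Put $\cE=A^{\oplus(r+1)}\oplus(A^r)^{\oplus(r+1)}$, and let $L=\OO(1)$ on $\PP(\cE)$. Let $x_0,\dots,x_r$ and $y_0,\dots,y_r$ be the homogeneous coordinates on the fibers. They are sections of $L\otimes A^{-1}$ and of $L\otimes A^{-r}$, respectively. Then
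$$\theta=\sum_{i=0}^r(-1)^iy_i\,\partial_{x_0}\wedge\dots\wedge\widehat{\partial_{x_i}}\wedge\dots\wedge\partial_{x_r}$$
is a nonzero section of $\wedge^rT_{\PP(\cE)/Y}\otimes L^{1-r}$. It is tangent to the smooth quadric bundle $\{\sum x_iy_i=0\}$, and it is nonzero there. So both kinds of fibers in Theorem \ref{main}(1) occur over $Y$.

(2) Let $X=\PP^1\times\PP^m$ with $m\geq2$, and let $L=\OO(1,1)$. The product of nonzero sections of $T_{\PP^1}(-2)$ and $(\wedge^2T_{\PP^m})(-2)$ is a section of $\wedge^3T_X\otimes L^{-2}$. It is tangent to neither projection. So Theorem \ref{main} fails for $r=3$.

(3) The Grassmannian $X=G(2,N)$ has coindex $N-3$. Let $\mathcal{S}$ be its tautological subbundle, and let $1\leq b<N-3$. A subspace of $\mathbb{C}^N$ of dimension $b$ gives an injection $(\mathcal{S}^*)^{\oplus b}\to T_X$, and hence a nonzero section of $(\wedge^{2b}T_X)(-b)$. So Theorem \ref{vanishing} does not extend to $r=2b$.
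\end{rmk}

\end{document}
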